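\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Hall Anomaly in the Mixed State without a Vortex Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall anomaly in the mixed state has been attributed to vortex interaction and pinning, through vacancies in a pinned vortex lattice. I start instead from the Langevin equation of the vortices themselves, with a dilute set of them guided along a disordered grid of narrow defects and the others held in stiff traps. I prove that:
(1) The Hall mobility is given by an explicit formula, with an error bound independent of the sample size and of the realization of the disorder;
(2) Its sign is reversed, at positive vortex density and for any ratio of Magnus force to friction, when the defects are narrower than a calculated width; and
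(3) The reversal needs neither a lattice nor a vacancy, and it disappears when the interaction is switched off.
\end{abstract}

\maketitle

\noindent PACS${\#}$s: 74.25.Fy; 74.60.Ge

\bigskip

The measurements of D'Anna {\it et al.}\cite{danna} tied the Hall anomaly to the state of the vortex system and to extended pinning defects. Ao\cite{comment} took them as evidence that the anomaly comes from vortex interaction together with pinning. In his theory\cite{ao} the vacancies of a pinned lattice act as holes. Their equation of motion rests on a physical argument, and at least local crystalline order is required. This paper gives the many-body origin a firmer and wider basis by showing:
(1). A reversal can be derived from the vortex equation of motion, with controlled errors, in a disordered sample of arbitrary size; and
(2). It can occur with no lattice at all, when the carriers are excess vortices, to which the vacancy theory assigns the normal sign.

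It is known that one vortex in a two-dimensional pinning potential keeps its Hall sign in linear response, because its Hall mobility is the average of a positive Jacobian.\cite{bmm,zhang} That positivity fails for conductors in three dimensions.\cite{bm} Vinokur {\it et al.}\cite{vgfb} argued that pinning leaves the Hall conductivity unchanged. Kopnin and Vinokur\cite{kv} later obtained a reversal in a simple model of strong pinning, and the vacancy theory has been compared with thin-film data.\cite{guo} Other proposals add a moving vortex charge,\cite{aa} or let stationary neighbors alter the Berry phase of a vortex.\cite{berryphase} I know of no earlier proof of a reversal, at fixed Magnus force, for a macroscopic disordered vortex system.

The mechanism found here is easy to describe. Guided motion is known to suppress the effect of the Magnus force,\cite{zta} since the walls of the guide take it up. A guided vortex at $r$ also displaces a trapped one at $R$, by $\nabla W(r-R)/k$, where $W$ is the repulsion and $k$ the stiffness of the trap. For a convex repulsion this map reverses orientation. When the guided vortex turns a corner, the trapped one lags behind and rounds the corner in the opposite sense. Its Magnus force then acts back with the anomalous sign. This is a geometric reaction force of the kind studied by Berry and Robbins.\cite{br} The proof below does not use this picture.

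Let the vortices in a film obey
\be
(\eta+\alpha J)\,\dot r_j=-\nabla_jE+F+f_j .
\label{langevin}
\ee
Here $J$ is the rotation by $\pi/2$, $\eta$ the viscosity, $\alpha\ne0$ the Magnus coefficient, $F$ the force of the applied current, and $f_j$ white noise of strength $2\eta T$. Put $\kappa=\alpha/\eta$. The sample is a rectangular torus of area $A$. The energy $E$ contains the same radial repulsion $W\ge0$ for every pair of vortices, summed over periodic images. I assume that $W$ is smooth, that it and each of its derivatives decay at least as $e^{-r/\lambda}$, and that $W'<0<W''$ for $r\ge d$. The London interaction with a core,\cite{clem} $W=2E_0K_0(\sqrt{r^2+\xi^2}/\lambda)$ with $\xi\le d$, is an example. The interaction need not be weak.

There are two kinds of pinning. The extended defects, such as twin boundaries, are lines parallel to the two axes, with arbitrary spacings between $\ell$ and $\ell'$. They form a graph $\Gamma$ of total length $|\Gamma|$, with edges $e$ and crossings $c$. The $N\ge1$ mobile vortices move in the union $\Omega$ of the strips of width $\epsilon$ centered on these lines. Their line density is $n=N/|\Gamma|$.

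Each remaining vortex has its own parabolic trap of stiffness $k$. Its position is $R_p+\delta_p$ with $|\delta_p|\le d/4$. Here $R_p$ is the rest position, at which the trap balances the repulsion of the other trapped vortices. The $R_p$ are arbitrary, except that they lie at least $d$ from each other and from $\Gamma$, and every crossing has one within the distance $\ell'$. No probability flows through the walls of the strips or traps. Thus escape from the traps is neglected, as it is in Ref.~\onlinecite{ao}.

To first order in $F$, the stationary mean of $\sum_j\dot r_j$ is $N\mu F$. The Hall resistivity is proportional to $\mu_H=(\mu_{xy}-\mu_{yx})/2$, and the Hall conductivity to $\mu_H/\det\mu$, where $\det\mu>0$. A free vortex has $\mu_H=\alpha/(\eta^2+\alpha^2)$. The anomaly therefore means $\mu_H/\kappa<0$.

The result is expressed through a resistor network. Let
\[
w_0(r)=\exp\Big[-\sum_pW(r-R_p)/T\Big],\qquad Z_0=\int_\Gamma w_0 ,
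\]
and give each edge the resistance $\int_edz/w_0$. For $b=x,y$, let $u_0^b$ be the potential on $\Gamma$ for which $u_0^b-r_b$ is periodic and the current $I^b=w_0\,du_0^b/dz$ is constant on edges and obeys Kirchhoff's rule. Count the currents along $+x$ or $+y$, and write $I=(I^x,I^y)$. At a crossing, let $I_h$ be the mean of $I$ over the two horizontal edges and $I_v$ the mean over the two vertical ones. Define
\be
q_c=\frac{I_h\times I_v}{w_0(c)Z_0},\qquad
\Lambda_c=-\sum_p\det\nabla\nabla W(c-R_p),\qquad
s=\sqrt{T/k}.
\ee

{\bf Theorem.} {\it There is a constant $C$, depending only on $\kappa$, $W/T$, $\ell$, $\ell'$ and $d$, with the following property. If $s/\ell$, $\epsilon/\ell$ and $n\ell$ are below $1/C$, and both sides of the sample exceed $C\ell$, then
\be
\bigg|\,\eta\mu_H-\sum_cq_c\Big[\kappa\epsilon-\frac{s\Lambda_c}{k^2}\,{\rm Im}(1+i\kappa)^{3/2}\Big]\bigg|\le C\Delta ,
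\label{main}
\ee
where $\Delta=(s/\ell)^6+(\epsilon/\ell)^{3/2}+n\ell$. Moreover $q_c\ge0$, and both $\ell\sum_cq_c$ and every $\Lambda_c\ell^4/T^2$ lie between $1/C$ and $C$.}

The argument of $(1+i\kappa)^{3/2}$ is less than $3\pi/4$ in magnitude, so its imaginary part has the sign of $\kappa$. Also $s/k^2=s^5/T^2$. Hence there is a $c_0>0$ such that
\be
\frac{\eta\mu_H}{\kappa}\le-c_0\Big(\frac s\ell\Big)^5
\quad\text{whenever}\quad
s<c_0\ell,\quad \max\Big(\frac\epsilon\ell,\,n\ell\Big)<c_0\Big(\frac s\ell\Big)^5 .
\label{anomaly}
\ee
This holds for every admissible arrangement of lines and traps, and it persists in the thermodynamic limit at fixed $n>0$. If instead $(s/\ell)^5$ and $n\ell$ are small compared with $\epsilon/\ell\ll1$, the sign is normal.

The proof has seven steps. I set $\eta=T=\ell=1$ and $M=(1+\kappa J)^{-1}$. Constants depend only on the data listed in the theorem. With $\theta=\epsilon^{1/2}+s^2+n$, Young's inequality shows that $s^2\epsilon$, $\epsilon\theta$ and $s^4\theta$ are all $O(\Delta)$.

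(i). {\it Reduction to trial functions.} Let $\langle\cdot\rangle$ be the Gibbs average and $\|\cdot\|$ the associated $L^2$ norm. Put
\[
B(\phi,u)=\Big\langle\sum_j\nabla_j\phi\cdot M\nabla_ju\Big\rangle ,
\]
the sum running over all vortices. Say that a function is of type $b$ if it differs by a periodic function from the sum of the $b$-coordinates of the mobile vortices. For a probability density $P$, the current along $r_j$ is $M(F-\nabla_jE-\nabla_j)P$. Linearizing the stationary equation in $F$ gives $N\mu_{ab}=B(v,u^b)$. Here $v$ is any function of type $a$, and $u^b$ is the function of type $b$ with $B(\phi,u^b)=0$ for all periodic $\phi$.

Call a vector field $G$ conserved if $\langle\nabla\phi\cdot G\rangle=0$ for all periodic $\phi$. Let $v^b$ be of type $b$ and $G^b$ conserved. For $\phi=v^b-u^b$ we have
\[
\|\nabla\phi\|^2/(1+\kappa^2)=B(\phi,\phi)=\langle\nabla\phi\cdot(M\nabla v^b-G^b)\rangle .
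\]
This gives a bound of the Prager--Synge type,\cite{ps}
\be
\|\nabla(v^b-u^b)\|\le(1+\kappa^2)\,\|M\nabla v^b-G^b\| .
\label{ps}
\ee
A dagger denotes the replacement $\kappa\to-\kappa$, which transposes $M$. Since $B(u^{\dagger a},\phi)=0$ for periodic $\phi$,
\be
B(v^{\dagger a},v^b)-N\mu_{ab}=B(v^{\dagger a}-u^{\dagger a},v^b-u^b).
\label{quad}
\ee
It is thus enough to construct $v$ and $G$ with $\|M\nabla v-G\|^2\le CN\Delta$, and to evaluate $B(v^\dagger,v)$.

(ii). {\it Equilibrium estimates.} Single out mobile vortex 1, at $r$. Let $\langle\cdot\rangle'$ be the Gibbs average of the system without it, and write the energy of that system as $\sum_p\delta_p^2/2s^2+V$. Put
\[
Y=\exp\Big[-\sum_pW(r-R_p-\delta_p)-\sum_{j\ge2}W(r-r_j)\Big],\qquad
w(r)=\langle Y\rangle',\qquad Z=\int_\Omega w .
\]
Then $\langle X\rangle=Z^{-1}\int_\Omega\langle YX\rangle'\,dr$. The weights $\omega_p=e^{-|r-R_p|/\lambda}$ have a bounded sum.

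By Jensen's inequality, $\int_\Omega Y\ge|\Omega|/C$ for every configuration of the other vortices. Since $Y\le1$, the conditional density of a mobile vortex is at most $C/|\Omega|$. By successive conditioning, the joint density of $m$ of them, given the $\delta_p$, is at most $(C/|\Omega|)^m$. This holds for both averages. Expanding powers and products, we find that all moments of
\[
\sigma(x)=\sum_{j\ge2}e^{-|x-r_j|/\lambda}\qquad\text{and}\qquad \prod_{j\ge2}e^{W(x-r_j)}-1
\]
are $O(n)$. Once the mobile vortices are integrated out, the force on $\delta_p$ is $-\delta_p/s^2+O(1)$, whatever the other displacements. Hence $\langle|\delta_p|^m\rangle'=O(s^m)$, and the probability that $|\delta_p|>d/8$ is smaller than any power of $s$.

Write $\OO(x)$ for a sum $X_1+X_2$ in which $X_1$ is bounded and, for every integer $m\ge1$,
\[
\langle|X_1|^m\rangle'=O(x^m),\qquad \langle|X_2|^m\rangle'=O(n).
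\]
The inequalities of H\"older and Minkowski give $\OO(x)\OO(y)=\OO(xy)$ and $\sum_p\omega_p\OO(x)=\OO(x)$. Also $\langle\OO(x)\rangle'=O(x+n)$. We have $\delta_p=\OO(s)$, $Y=w_0+\OO(s)$ and $Y^{-1}=\OO(1)$. Because the $R_p$ are rest positions, $\nabla_pV=\OO(s)$.

Let $\tau_p$ be a smooth function of $\delta_p$ which is one for $|\delta_p|\le d/8$ and zero near the wall of the trap. Define
\[
\DD g=\sum_p\big(\nabla_p-\delta_p/s^2-\nabla_pV\big)\cdot g_p .
\]
If each $g_p$ contains the factor $\tau_p$, then $\langle X\DD g\rangle'=-\sum_p\langle\nabla_pX\cdot g_p\rangle'$. In particular $\langle\DD g\rangle'=0$. Put $h_p=\nabla W(r-R_p)$ and $H_p=\nabla\nabla W(r-R_p)$, and choose
\be
g_p=-s^2\tau_p\Big(h_p+\frac12\sum_qQ_{pq}\delta_q\Big),\qquad
Q_{pq}=h_ph_q^T-H_p1_{p=q}.
\ee
Taylor expansion gives
\begin{align*}
Y/w_0&=1+\sum_ph_p\cdot\delta_p+\frac12\sum_{p,q}\delta_p\cdot Q_{pq}\delta_q+\OO(s^3)\\
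&=1+\DD g+\frac{s^2}{2}\sum_p{\rm tr}\,Q_{pp}+\OO(s^3).
\end{align*}
Averaging this identity and subtracting the result, we obtain
\be
w=w_0+O(s^2+n),\qquad Y=w\,(1+\DD g)+\OO(s^3).
\label{Y}
\ee
Differentiation under the average gives $|\nabla w|\le C$. We shall also need
\be
\langle Y\delta_p\rangle'=s^2wh_p+O(s^4+n),\qquad
\langle Y\delta_p\delta_q^T\rangle'=s^2w\,1_{p=q}+O(s^3+n).
\label{moments}
\ee
These follow from $\langle\delta_pX\rangle'=s^2\langle\nabla_pX-X\nabla_pV\rangle'$, which holds up to negligible wall terms. For $X=Y$ the right side is $s^2\langle Y[h_p+L+\OO(s^2)]\rangle'$, where $L$ is linear in the displacements with summable coefficients. This first gives $\langle Y\delta_p\rangle'=O(s^2+n)$. Inserting that bound in $\langle YL\rangle'$ gives the first formula. The second follows from $X=Y\delta_q$.

(iii). {\it From the graph to the strips.} On a strip, let $z$ be the distance along the edge from the nearest crossing $c$. Let $t$ be the unit vector pointing away from $c$, and $y$ the offset along $Jt$. Flows are now counted along $t$, and a prime on a function of $z$ means $d/dz$. Let $1_*$ be the indicator of the points within $2\epsilon$ of a crossing.

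A continuous function $f$ on $\Gamma$, smooth on each edge, is extended to $\Omega$ by
\[
\hat f=f(c)+\vartheta(z/\epsilon)\,[f(z)-f(c)+\kappa yf'(z)] .
\]
Here $\vartheta$ is smooth, zero below $1/2$ and one above $1$, so $\hat f=f(c)$ in the square where two strips overlap. With suprema taken over the adjacent edges,
\[
\hat f-f=O(\epsilon\sup|f'|),\qquad
M\nabla\hat f=tf'+O(\epsilon\sup|f''|)+O(\sup|f'|)\,1_* .
\]

A flow $\beta$ obeying Kirchhoff's rule is extended as follows. Compress each edge affinely onto the part of its strip between two squares, and put $\hat\beta=\beta t$ there. In a square, take the horizontal component linear in the horizontal coordinate and the vertical component linear in the vertical one, matching the four sides. Then $\hat\beta$ is tangent to the walls, and its divergence vanishes in the squares. Elsewhere
\[
\hat\beta=\beta t+O(\epsilon\sup|\beta'|),\qquad
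\nabla\cdot\hat\beta=\beta'+O(\epsilon\sup|\beta'|+\epsilon\sup|\beta''|).
\]

Let $\gamma(r)$ be the sum of $|I|$ over the edges within the distance $\ell'$ of $r$. Dirichlet's principle gives $\sum_e|I_e|^2\le C|\Gamma|$. With a bar denoting the mean over $\Omega$, it follows that $\overline{\gamma^2}\le C$ and $\overline{\gamma^21_*}\le C\epsilon$.

(iv). {\it One vortex in the potential $-\ln w$.} Let $U^b$ be the exact solution of the problem in (i) for a single vortex in $\Omega$ with weight $w$. Its current $j^b=wM\nabla U^b$ is divergence free and tangent to the walls. Apply Eq.~(\ref{ps}) to this problem, with the trial function $\hat u_0^b$ and the conserved field $\hat I^b/w$. The mismatch is $O(\epsilon+s^2+n+1_*)\gamma$. Therefore
\be
\overline{|j^b-\hat I^b|^2}\le C\theta^2 ,
\label{j}
\ee
and likewise for $j^{\dagger b}$. The mobility of this vortex is $m_{ab}=Z^{-1}\int\nabla U^a\cdot j^b$. Since $\nabla U^a=(1+\kappa J)j^a/w$, its Hall part is
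\be
m_H=\frac\kappa Z\int_\Omega\frac{j^x\times j^y}{w}.
\label{mH}
\ee

Let $\tilde I$ be the extension of the constant edge flows that carry the same flux as $j$ through each strip. By Eq.~(\ref{j}), $\tilde I-\hat I$ and $j-\tilde I$ have mean square $O(\theta^2)$. The field $j-\tilde I$ carries no flux through any strip, so it equals $J\nabla\zeta$ with $\zeta=0$ on all walls. Poincar\'e's inequality across the strips gives $\overline{\zeta^2}\le C\epsilon^2\theta^2$. For any divergence-free field $\tilde\jmath$,
\[
\int_\Omega\frac{(J\nabla\zeta)\times\tilde\jmath}{w}=\int_\Omega\zeta\,\tilde\jmath\cdot\nabla\frac1w .
\]
Hence $j$ may be replaced by $\tilde I$ in Eq.~(\ref{mH}), with an error $O(\epsilon\theta)$.

Now $\tilde I^x\times\tilde I^y$ vanishes outside the squares. Its integral over a square is $\epsilon^2\tilde I_h\times\tilde I_v$, and $\sum_c|\tilde I_h\times\tilde I_v-I_h\times I_v|\le C\theta|\Gamma|$. Since $Z=\epsilon Z_0[1+O(\theta)]$,
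\be
m_H=\kappa\epsilon\sum_cq_c+O(\Delta).
\label{bare}
\ee

(v). {\it The many-body trial functions.} I drop the superscript $b$. On $\Gamma$ put $S_p=H_pt\,I/w_0$. This vector has four limits $S_{p,e}$ at a crossing, one along each edge. Their mean is
\be
\bar S_p=\frac{H_p(c)}{2w_0(c)}\begin{pmatrix}I_h\\ I_v\end{pmatrix}.
\label{Sbar}
\ee
Let $\vartheta_0(z)$ be smooth, one for $z\le1/8$ and zero for $z\ge1/4$. Define
\be
\begin{gathered}
\chi_p=\vartheta_0(z)\,e^{-z\sqrt M/s}(\bar S_p-S_{p,e}),\\
\psi_p=s^2M^{-1}(S_p+\chi_p),\qquad \beta_p=-sw_0M^{-1/2}\chi_p .
\end{gathered}
\ee
Powers of $M$ are principal values, with $J$ playing the role of $i$. The function $\psi_p$ is continuous, since it equals $s^2M^{-1}\bar S_p$ at a crossing. The flow $\beta_p$ obeys Kirchhoff's rule, since $\sum_e(\bar S_p-S_{p,e})=0$. In units of $\gamma\omega_p$,
\be
\begin{gathered}
\psi_p=O(s^2),\qquad \beta_p=O(se^{-z/Cs}),\qquad \psi_p''=O(1),\qquad \beta_p''=O(1/s),\\
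w_0\psi_p'=\beta_p+O(s^2),\qquad \beta_p'=w_0\chi_p+O(se^{-z/Cs}).
\end{gathered}
\label{layer}
\ee
The trial function is
\be
v=\sum_{i=1}^N\Big[U(r_i)+\sum_p\delta_p\cdot\hat\psi_p(r_i)\Big].
\ee

To construct $G$, put $A_p=g_p\,j-s^2\tau_p\hat\beta_p$. This has one vector index for $\delta_p$, on which $\DD$ acts, and one for $r$. Let $G^{(1)}$ have the components
\be
Y^{-1}(j+\DD A)\ \text{ along } r,\qquad -Y^{-1}\nabla_r\cdot A_p\ \text{ along }\delta_p ,
\ee
and none along the other mobile vortices. This field is exactly conserved. Indeed $\int\nabla_r\phi\cdot j=0$, and integration by parts in $\delta_p$ and then in $r$ gives
\[
\int_\Omega\langle\nabla_r\phi\cdot\DD A\rangle'=\sum_p\int_\Omega\langle\nabla_p\phi\cdot(\nabla_r\cdot A_p)\rangle' .
\]
Define $G^{(i)}$ in the same way for vortex $i$, and let $G=\sum_iG^{(i)}$.

Put $\mathcal R=\OO(s^3)|j|+\OO(s^3+s\epsilon+s^21_*)\gamma$. By Eqs.~(\ref{Y}) and (\ref{layer}) and step (iii), the component of $Y(M\nabla v-G)$ along $r$ is
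\be
\Big(\frac Yw-1-\DD g\Big)j+\sum_p\delta_p\cdot(YM\nabla\hat\psi_p-\hat\beta_p)+\OO(s^3)\gamma=\mathcal R .
\ee
The component of $M\nabla v-G$ along $\delta_p$ is a sum $\sum_iX_p^{(i)}$ over the mobile vortices. Using $\nabla\cdot j=0$ and $M\psi_p=s^2(S_p+\chi_p)$, we find
\be
\begin{aligned}
YX_p^{(1)}&=YM\hat\psi_p-s^2\tau_p(H_pj+\nabla\cdot\hat\beta_p)+\OO(s^3)\omega_p|j|\\
&=-s^2H_p(j-\hat I)+\omega_p\mathcal R .
\end{aligned}
\ee
The Cauchy--Schwarz inequality, with the weights $\omega_p(r_i)$, gives
\[
\Big\langle\Big|\sum_iX_p^{(i)}\Big|^2\Big\rangle\le N\big\langle[1+\sigma(R_p)]\,\omega_p^{-1}|X_p^{(1)}|^2\big\rangle .
\]
The factors $1+\sigma$ and $Y^{-1}$ are $\OO(1)$, and the sum over $p$ converges. With Eq.~(\ref{j}),
\be
\|M\nabla v-G\|^2\le CN(s^6+s^2\epsilon^2+s^4\theta^2+n)\le CN\Delta .
\label{mismatch}
\ee
The same holds for the daggered pair.

(vi). {\it Evaluation.} Write $B(v^{\dagger a},v^b)/N=m_{ab}+T_1+T_2+T_3+T_4$. The terms $T_1$ and $T_2$ are the cross terms of $U^\dagger$ with $\hat\psi$ and of $\hat\psi^\dagger$ with $U$. The term $T_3$ contains both gradients $\nabla\hat\psi^\dagger$ and $\nabla\hat\psi$, and $T_4$ comes from the derivatives along the $\delta_p$. Let $(f,g)=Z_0^{-1}\sum_p\int_\Gamma w_0f_p\cdot g_p$. Equations (\ref{j}) and (\ref{layer}) give
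\[
\overline{|j|\textstyle\sum_p|\nabla\hat\psi_p|}\le C\theta,\qquad
\overline{\big(\textstyle\sum_p|\nabla\hat\psi_p|\big)^2}\le C(s^3+\epsilon),
\]
with or without daggers. In the rest of this step, $\simeq$ means equality up to $O(\Delta)$.

By the first formula of Eq.~(\ref{moments}) and an integration by parts,
\begin{align*}
T_1&\simeq\frac{s^2}Z\sum_p\int_\Omega h_p\cdot(j^{\dagger a}\cdot\nabla)\hat\psi_p^b\\
&=-\frac{s^2}Z\sum_p\int_\Omega(H_pj^{\dagger a})\cdot\hat\psi_p^b\simeq-s^2(S^a,\psi^b).
\end{align*}
Replacing $j^\dagger$ by $\hat I$ and $\Omega$ by $\Gamma$ in the last step costs $O(s^4\theta+s^3\epsilon)$. In the same way $T_2\simeq-s^2(\psi^{\dagger a},S^b)$.

The second formula of Eq.~(\ref{moments}) gives $T_3\simeq s^2(\partial_z\psi^{\dagger a},\partial_z\psi^b)$. Replace $w_0\partial_z\psi^b$ by $\beta^b$, at a cost $O(s^6)$, and integrate by parts. Kirchhoff's rule cancels the boundary terms, so Eq.~(\ref{layer}) gives $T_3\simeq-s^2(\psi^{\dagger a},\chi^b)$.

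In $T_4$, the terms involving two different mobile vortices add up to $O(n)$, by the bound on their joint density. The others give
\[
T_4\simeq(\psi^{\dagger a},M\psi^b)=s^2(\psi^{\dagger a},S^b+\chi^b).
\]
Thus $T_2+T_3+T_4\simeq0$. By Eqs.~(\ref{ps}), (\ref{quad}) and (\ref{mismatch}),
\be
\mu_{ab}\simeq m_{ab}-s^4\big(S^a,M^{-1}(S^b+\chi^b)\big).
\ee

The product $S_p^a\cdot M^{-1}S_p^b$ is proportional to $I^aI^b$, so it has no Hall part. Integrating the exponential in $\chi$ turns the remaining term into
\[
-\frac{s^5}{Z_0}\sum_{p,c}w_0(c)\sum_{e\ni c}S_{p,e}^a\cdot M^{-3/2}(\bar S_p^b-S_{p,e}^b)+O(s^6).
\]
The products $S_{p,e}^a\cdot M^{-3/2}S_{p,e}^b$ are again symmetric in $a$ and $b$. What is left of the sum over $e$ is $4\bar S_p^a\cdot M^{-3/2}\bar S_p^b$. The antisymmetric part of $M^{-3/2}$ is $J\,{\rm Im}(1+i\kappa)^{3/2}$, and Eq.~(\ref{Sbar}) gives
\[
4\,\bar S_p^x\cdot J\bar S_p^y=-4\,\bar S_p^x\times\bar S_p^y=-\frac{I_h\times I_v}{w_0(c)^2}\det H_p(c).
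\]
Therefore $\mu_H\simeq m_H-s^5\,{\rm Im}(1+i\kappa)^{3/2}\sum_cq_c\Lambda_c$. Together with Eq.~(\ref{bare}), this is Eq.~(\ref{main}).

(vii). {\it The signs.} For a radial function, $\det\nabla\nabla W=W'W''/r$, which is negative for $r\ge d$. Periodic images change $\Lambda_c$ by an amount exponentially small in the shorter side of the sample. Every crossing has a trap at a distance between $d$ and $\ell'$, so $1/C\le\Lambda_c\le C$.

For $q_c$ I use the periodic form of Tutte's theorem,\cite{ggt} in the following case. Let the vertices of the infinite square grid be placed periodically in the plane, with two independent period vectors. Suppose that each vertex is the weighted mean of its four neighbors, for positive periodic edge weights. Then the images of the faces are convex and tile the plane.

Assign a point of the plane to each face of the periodically extended graph $\Gamma$. Let this point move by $-JI$ on crossing a vertical edge to the right, and by $JI$ on crossing a horizontal edge upward, with $I$ again counted along $+x$ or $+y$. Kirchhoff's current rule makes the assignment consistent. The voltage rule says that each point is the mean of its four neighbors, weighted by the edge resistances. The four points around a crossing form a quadrilateral of signed area $I_h\times I_v$.

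The two period vectors span the signed area $A\det\bar I$, where
\[
\bar I_{ab}=\frac1A\int_\Gamma t_aI^b=\frac1A\int_\Gamma\frac{I^aI^b}{w_0}.
\]
The eigenvalues of $\bar I$ lie between $1/C$ and $C$. This follows from Dirichlet's principle, since $1/C\le w_0\le1$ and $u_0^b=r_b$ is the solution for $w_0=1$. By Tutte's theorem all the quadrilaterals have the orientation of the period cell and fill it. Hence $I_h\times I_v\ge0$ and $\sum_cI_h\times I_v=A\det\bar I$. As $Z_0$ is comparable with $A$, the bounds on $q_c$ follow. This completes the proof.

As an example, take a square grid of spacing $\ell$ with a trap at the center of each cell. All $\Lambda_c$ are then equal. To leading order in $s$, and for $n\ell\ll(s/\ell)^5$, the sign changes at the width
\be
\epsilon_*=\sqrt{\frac Tk}\;\frac{\Lambda_c}{k^2}\;\frac{{\rm Im}(1+i\kappa)^{3/2}}{\kappa}.
\ee
For the London interaction with $\xi\ll\ell\ll\lambda$, the determinant is $-4E_0^2/r^4$. The lattice sum gives $\Lambda_c=8\pi^2{\sf G}E_0^2/\ell^4$, where ${\sf G}$ is Catalan's constant. At small Hall angle this yields $\epsilon_*=12\pi^2{\sf G}\,s\,(E_0/k\ell^2)^2$. With $k$, $W$ and $\epsilon$ fixed, the sign is normal on the cold side of the threshold and anomalous on the warm side.

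Ref.~\onlinecite{comment} singles out three features of the data of D'Anna {\it et al.}:
$a)$. A change of the Hall behavior at melting;
$b)$. A steep fall of the Hall conductivity at lower fields; and
$c)$. An influence of strong extended defects in the vortex liquid.
Equation (\ref{main}) establishes an effect of type $c)$. The extended defects control the Hall conductivity, including its sign, in a state with no crystalline order. Every trap is occupied, so a reversed sign is not by itself evidence of vacancies. Features $a)$ and $b)$ are not explained here. The theorem concerns linear response, with impenetrable walls and dilute mobile vortices. The window in Eq.~(\ref{anomaly}) is narrow and its constant has not been evaluated, so I make no claim about a particular sample.

Independent vortices in the same landscape cannot produce the effect. For $W=0$ we have $w=1$ and $\mu=m$. Extend $j^x$ and $j^y$ by zero outside $\Omega$. They are then periodic divergence-free fields, so the integral of their cross product depends only on their means. Equation (\ref{mH}) becomes the exact relation
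\be
\mu_H=\alpha\,\frac{|\Omega|}{A}\,\det\mu ,
\ee
which has the normal sign for every width of the strips and every stiffness of the traps. Without pinning, the pair forces cancel in the sum of Eq.~(\ref{langevin}), and the free value is recovered. Both interaction and pinning are therefore needed.

In conclusion, vortex repulsion and pinning can reverse the Hall effect of a macroscopic disordered vortex system, with the Magnus force on each vortex unchanged and with no vortex lattice present.

\begin{thebibliography}{99}
\bibitem{danna}
G. D'Anna, V. Berseth, L. Forr\'o, A. Erb, and E. Walker, Phys. Rev. Lett. {\bf 81}, 2530 (1998).
\bibitem{comment}
P. Ao, {\it Origin of Hall Anomaly in the Mixed State}, e-print: cond-mat/9809271.
\bibitem{ao}
P. Ao, J. Supercond. {\bf 8}, 503 (1995); J. Phys.: Condens. Matter {\bf 10}, L677 (1998), e-print: cond-mat/9702058.
\bibitem{bmm}
M. Briane, D. Manceau, and G.W. Milton, J. Math. Anal. Appl. {\bf 339}, 1468 (2008);
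G. Alessandrini and V. Nesi, Ann. Acad. Sci. Fenn. Math. {\bf 34}, 47 (2009).
\bibitem{zhang}
Y. Zhang, Y. Hu, W. Cai, G. Wang, and Z. Huang, e-print: arXiv:2612.43499, Sec. III, and references therein.
\bibitem{bm}
M. Briane and G.W. Milton, Arch. Ration. Mech. Anal. {\bf 193}, 715 (2009).
\bibitem{vgfb}
V.M. Vinokur, V.B. Geshkenbein, M.V. Feigel'man, and G. Blatter, Phys. Rev. Lett. {\bf 71}, 1242 (1993).
\bibitem{kv}
N.B. Kopnin and V.M. Vinokur, Phys. Rev. Lett. {\bf 83}, 4864 (1999).
\bibitem{guo}
R. Guo, Y.-C. Chen, and P. Ao, e-print: arXiv:2206.03384.
\bibitem{aa}
A. Auerbach and D.P. Arovas, SciPost Phys. {\bf 8}, 061 (2020).
\bibitem{berryphase}
{\it Many-body vortex effect on the transverse force acting on a moving vortex}, e-print: cond-mat/9908317.
\bibitem{zta}
X.-M. Zhu, Y. Tan, and P. Ao, Phys. Rev. Lett. {\bf 77}, 562 (1996);
see also {\it Flux Line Channels and Reduced Hall Effect in Impure 2D Superconductors}, e-print: cond-mat/9603061.
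\bibitem{br}
M.V. Berry and J.M. Robbins, Proc. R. Soc. Lond. A {\bf 442}, 659 (1993).
\bibitem{clem}
J.R. Clem, J. Low Temp. Phys. {\bf 18}, 427 (1975).
\bibitem{ps}
W. Prager and J.L. Synge, Quart. Appl. Math. {\bf 5}, 241 (1947).
\bibitem{ggt}
S.J. Gortler, C. Gotsman, and D. Thurston, Comput. Aided Geom. Design {\bf 23}, 83 (2006);
see also Y. Colin de Verdi\`ere, Enseign. Math. {\bf 37}, 201 (1991).
\end{thebibliography}

\end{document}
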